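# A short proof of the Whittaker criterion for the singular support of a $G$-category

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dhillon and Færgeman proved that the generalized Whittaker models of a nilpotent $G$-category vanish outside its singular support and are nonzero at the maximal orbits inside it. We give a short proof that uses no flag variety, Hecke category, localization theorem or $W$-algebra. It shows more: for every dualizable $G$-category $\mathcal C$ and every nilpotent element $e$, the Whittaker model $\operatorname{Whit}_e(\mathcal C)$ is nonzero if and only if $e\in\operatorname{SS}(\mathcal C)$. This answers a question of Dhillon and Færgeman.

## 1. Introduction

### The theorem

Let $G$ be a connected reductive group over an algebraically closed field $k$ of characteristic zero. Identify $\mathfrak g$ with $\mathfrak g^*$ by an invariant nondegenerate symmetric form $(\cdot,\cdot)$.

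A *$G$-category* is a presentable DG category $\mathcal C$ with an action of the convolution category $D(G)$ of D-modules on $G$. Equivalently [Be, §1.1], it is a comodule
$$\operatorname{coact}:\mathcal C\to D(G)\otimes\mathcal C$$
for the coproduct $\mu^!$, where $\mu:G\times G\to G$ is multiplication.

Suppose $\mathcal C$ is dualizable. Its *matrix coefficients* are the objects
$$m_\phi(c)=(\mathrm{id}\otimes\phi)\operatorname{coact}(c)\in D(G),$$
where $c\in\mathcal C$ and $\phi:\mathcal C\to\mathrm{Vect}$ is a continuous functor. Its *singular support* $\operatorname{SS}(\mathcal C)$ is the smallest closed conical $G$-stable subset $Z\subseteq\mathfrak g^*$ with the following property: every coherent submodule of every cohomology module of every matrix coefficient has characteristic variety in $G\times Z\subseteq T^*G$.

In [DF] this condition is imposed on the whole image of $\mathcal C\otimes\mathcal C^\vee\to D(G)$. That is equivalent, because pure tensors generate under colimits and the condition is stable under colimits.

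Let $e\in\mathfrak g$ be nilpotent. Choose an $\mathfrak{sl}_2$-triple $(e,h,f)$, and let $\mathfrak g=\bigoplus_i\mathfrak g(i)$ be the grading by $\operatorname{ad}h$. Choose a Lagrangian $\ell\subseteq\mathfrak g(-1)$ for the form $(e,[\cdot,\cdot])$, and put
$$\mathfrak u=\ell\oplus\bigoplus_{i\le-2}\mathfrak g(i),\qquad \psi=(e,\cdot)|_{\mathfrak u}.$$
Then $\psi$ is a character of $\mathfrak u$. Let $U\subseteq G$ be the unipotent subgroup with Lie algebra $\mathfrak u$. The *generalized Whittaker model* is the category of twisted invariants $\operatorname{Whit}_e(\mathcal C)=\mathcal C^{U,\psi}$.

> **Theorem.** For every dualizable $G$-category $\mathcal C$ and every nilpotent $e\in\mathfrak g$,
> $$\operatorname{Whit}_e(\mathcal C)\neq0\iff e\in\operatorname{SS}(\mathcal C).$$

### Previous results

The main theorem of Dhillon and Færgeman [DF, §1.7 and §4.7] assumes that $\mathcal C$ is *nilpotent*, meaning that $\operatorname{SS}(\mathcal C)$ lies in the nilpotent cone. It says that $\operatorname{Whit}_e(\mathcal C)=0$ if $e\notin\operatorname{SS}(\mathcal C)$, and that $\operatorname{Whit}_e(\mathcal C)\ne0$ if the orbit of $e$ is maximal in $\operatorname{SS}(\mathcal C)$. They remark that vanishing holds without nilpotence, and leave open whether non-vanishing does.

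Theirs is the only earlier proof I know. It has three parts.

1. A structure theorem for nilpotent $G$-categories reduces the problem to twisted Hecke categories. It rests on the Mellin transform and the highest weight theorem of [BGO].
2. Beilinson–Bernstein localization, the Borho–Brylinski comparison of supports, and Skryabin's equivalence turn this into a problem about finite $W$-algebras. That problem is settled by theorems of Losev [L1, L2].
3. Further arguments pass from two-sided $!$-averaging to one-sided $*$-averaging.

For regular $e$, related results on the kernel of Whittaker averaging are due to Færgeman and Raskin [FR]. Taylor [Ta] has given a microlocal treatment of that case for Betti sheaves. The $p$-adic analogue of the Theorem is due to Mœglin and Waldspurger [MW] for maximal orbits. For arbitrary orbits it is due to Gomez, Gourevitch and Sahi [GGS] for $GL_n$, and to Deng [De] in general.

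### What is new

The Theorem contains the main theorem of [DF] and removes both nilpotence and maximality.

The simplification comes from one observation. Pull a matrix coefficient $F$ back along $\mu$, and forget the D-module structure in either variable. The result is again a matrix coefficient, and its underlying complex is just $k[G]\otimes F$. These two exact operations express both sides of the Theorem in terms of ordinary $G$-equivariant $\mathfrak g$-modules (§3).

What remains is one statement about such modules, Proposition 5. It is essentially known from the work of Ginzburg [Gi] and Losev [L2] on Harish-Chandra bimodules. We prove it in full in §4, by the Kazhdan filtration method of [GG, Gi] in the Rees algebra form used in [BF].

Beyond the basic formalism of D-modules and categorical actions, the proof uses only the PBW theorem, $\mathfrak{sl}_2$-theory and elementary homological algebra. It uses no result of [DF], [Gi], [L1] or [L2].

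## 2. Conventions

**D-modules.** Since $G$ is affine, $D(G)$ is the unbounded derived category of left modules over the ring $\mathcal D$ of differential operators. We normalize this identification so that $!$-pullback is the ordinary derived pullback of left D-modules. Other normalizations only shift degrees. We have $D(G)\otimes D(G)=D(G\times G)$. Let $\Gamma:D(G)\to\mathrm{Vect}$ be the forgetful functor, which is continuous.

Let $A$ be the enveloping algebra of $\mathfrak g$, embedded in $\mathcal D$ by infinitesimal left translations. Multiplication gives $\mathcal D=k[G]\otimes A$, so the functor $\mathcal D\otimes_A-$ is exact.

For a finitely generated $A$-module $N$ with a good filtration, let $\operatorname{Var}(N)\subseteq\mathfrak g^*$ be the support of $\operatorname{gr}N$. Since $\operatorname{gr}(\mathcal D\otimes_AN)=k[G]\otimes\operatorname{gr}N$, the characteristic variety of $\mathcal D\otimes_AN$ is
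$$\operatorname{Ch}(\mathcal D\otimes_AN)=G\times\operatorname{Var}(N).\tag{1}$$

**Averaging.** Let $\mathcal L=k[U]\otimes k_{-\psi}$ be the exponential D-module on $U$, on whose generator $\mathfrak u$ acts by $-\psi$. For $F\in D(G)$, let $\lambda(F)$ be the de Rham complex of $F|_U\otimes_{k[U]}\mathcal L$ on $U$.

We use the standard description of twisted invariants for a unipotent group (see [Be]): $\mathcal C^{U,\psi}$ is a full subcategory of $\mathcal C$, and it is the essential image of the averaging functor
$$\operatorname{Av}=(\lambda\otimes\mathrm{id})\circ\operatorname{coact}:\mathcal C\to\mathcal C.$$
The sign convention for $\psi$ does not matter. Replacing $(e,f)$ by $(-e,-f)$ preserves $U$ and negates $\psi$, and $\operatorname{SS}(\mathcal C)$ is conical.

**Whittaker cohomology.** For a complex $V$ of $\mathfrak u$-modules, let
$$J(V)=C^\bullet(\mathfrak u,V\otimes k_{-\psi})$$
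be the Chevalley–Eilenberg complex. Put $d=\dim\mathfrak u$, and define the right $A$-module
$$Q=A\Big/\sum_{x\in\mathfrak u}(x-\psi(x))A.$$
For an $A$-module $V$, Poincaré duality for the nilpotent Lie algebra $\mathfrak u$ and the PBW theorem give
$$H^{d-j}J(V)\cong H_j(\mathfrak u,V\otimes k_{-\psi})\cong\operatorname{Tor}^A_j(Q,V).\tag{2}$$

**Equivariant modules.** An *equivariant module* is an $A$-module $X$ with a rational $G$-action such that
$$g(xv)=(\operatorname{Ad}_gx)(gv)\qquad(g\in G,\ x\in\mathfrak g,\ v\in X).$$
The $\mathfrak g$-action need not be the derivative of the $G$-action. "Finitely generated" will mean finitely generated over $A$.

Since the $G$-action is locally finite, $X$ is the directed union of its finitely generated equivariant submodules.

If $X$ is finitely generated, choose a finite-dimensional $G$-stable generating subspace $X_0$ and filter $X$ by $X_n=A_{\le n}X_0$. Then $\operatorname{gr}X$ is a $G$-equivariant coherent sheaf on $\mathfrak g^*$. In particular, $\operatorname{Var}(X)$ is closed, conical and $G$-stable.

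For any $A$-module $V$, let $EV=k[G]\otimes V$ be the space of regular maps $s:G\to V$. It is an equivariant module under
$$(xs)(a)=(\operatorname{Ad}_ax)\,s(a),\qquad(gs)(a)=s(ag).$$
The functor $E$ is exact, and we apply it termwise to complexes. Evaluation at $1\in G$ is an $A$-linear map $EV\to V$.

## 3. Reduction to equivariant modules

Fix a dualizable $G$-category $\mathcal C$.

**Lemma 1.** *If $F$ is a matrix coefficient, then so is $\mathcal D\otimes_AF$. Moreover, $EF$ is the underlying complex of $A$-modules of a matrix coefficient.*

*Proof.* Write $F=m_\phi(c)$. Coassociativity gives
$$\mu^!F\simeq(\mathrm{id}\otimes m_\phi)\operatorname{coact}(c).\tag{3}$$
Applying $\Gamma$ to either factor of (3) gives a matrix coefficient:
$$(\mathrm{id}\otimes\Gamma)\mu^!F\simeq m_{\Gamma\circ m_\phi}(c),\qquad(\Gamma\otimes\mathrm{id})\mu^!F\simeq m_\phi\big((\Gamma\otimes\mathrm{id})\operatorname{coact}(c)\big).$$

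To compute these two objects, change coordinates on $G\times G$ from $(a,b)$ to $(a,y)$, where $y=ab$. Then $\mu^!F$ becomes the external product $k[G]\boxtimes F$.

Left translation of $a$ by $g$, with $b$ fixed, is $(a,y)\mapsto(ga,gy)$. So in the first copy of $\mathcal D$, functions act on the factor $k[G]$ and $\mathfrak g$ acts diagonally. This is the module $\mathcal D\otimes_AF$.

Left translation of $b$ by $g$, with $a$ fixed, is $(a,y)\mapsto(a,aga^{-1}y)$. So the second copy of $\mathfrak g$ acts on $k[G]\otimes F$ as it does on $EF$. ∎

Let $\mathcal X$ be the collection of all finitely generated equivariant submodules of the modules
$$H^i(EF)=E\,H^i(F),$$
where $i\in\mathbb Z$ and $F$ runs over the matrix coefficients of $\mathcal C$.

**Lemma 2.** *$\operatorname{SS}(\mathcal C)$ is the closure of $\bigcup_{X\in\mathcal X}\operatorname{Var}(X)$.*

*Proof.* Call this closure $Z$. It is conical and $G$-stable.

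Let $X\subseteq H^i(EF)$ belong to $\mathcal X$. By Lemma 1, applied twice, $\mathcal D\otimes_AEF$ is a matrix coefficient. Its $i$-th cohomology contains the coherent submodule $\mathcal D\otimes_AX$. By (1), $\operatorname{Var}(X)\subseteq\operatorname{SS}(\mathcal C)$. Hence $Z\subseteq\operatorname{SS}(\mathcal C)$.

Conversely, let $F$ be a matrix coefficient, and let $M\subseteq H^i(F)$ be a $\mathcal D$-submodule with generators $v_1,\dots,v_r$. Choose a finitely generated equivariant submodule $X\subseteq EH^i(F)$ containing the constant maps $1\otimes v_j$. Evaluation at $1$ induces a $\mathcal D$-linear map
$$\mathcal D\otimes_AX\to H^i(F)$$
whose image contains $M$. By (1), $\operatorname{Ch}(M)\subseteq G\times\operatorname{Var}(X)\subseteq G\times Z$. Hence $\operatorname{SS}(\mathcal C)\subseteq Z$. ∎

**Lemma 3.** *The following are equivalent, where $F$ runs over the matrix coefficients of $\mathcal C$:*

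- (a) $\operatorname{Whit}_e(\mathcal C)=0$;
- (b) $J(k[U]\otimes F)\simeq0$ *for all $F$, where $\mathfrak u$ acts diagonally*;
- (c) $J(F)\simeq0$ *for all $F$*;
- (d) $J(EF)\simeq0$ *for all $F$.*

*Proof.* (a)⇔(b). Since $\mathcal C$ is dualizable, the continuous functors $\phi:\mathcal C\to\mathrm{Vect}$ detect nonzero objects. So do the functors $m_\phi$, because the fibre of $m_\phi(c)$ at $1$ is $\phi(c)$. Thus (a) holds if and only if $m_\phi(\operatorname{Av}c)\simeq0$ for all $c$ and $\phi$.

Put $F=m_\phi(c)$. Applying $\lambda\otimes\Gamma$ to (3), and using the computation in Lemma 1, we get
$$\Gamma\big(m_\phi(\operatorname{Av}c)\big)\simeq\lambda(\mathcal D\otimes_AF)\simeq J(k[U]\otimes F).$$
For the last isomorphism, note that $\mathcal D\otimes_AF=k[G]\otimes F$ restricts to $k[U]\otimes F$ on $U$. Since $\mathfrak u$ trivializes the tangent bundle of $U$, the de Rham complex of a D-module on $U$ is its Chevalley–Eilenberg complex.

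(b)⇒(c). The variety $U$ is an affine space, so $k\to\Omega^\bullet(U)$ is a finite resolution of the trivial $\mathfrak u$-module. Left-invariant forms identify each $\Omega^j(U)$ with a finite sum of copies of the $\mathfrak u$-module $k[U]$. Tensor this resolution with $F$ and apply $J$.

(c)⇒(b). Since $U$ is unipotent, $k[U]$ is a directed union of finite iterated extensions of the trivial module. The functor $J$ preserves short exact sequences of complexes and directed unions.

(c)⇒(d). This follows from Lemma 1.

(d)⇒(c). The action of $k[G]$ on $EF=k[G]\otimes F$ is free and commutes with $A$, and the fibre at $1$ is $F$. Hence $J(F)\simeq k\otimes^L_{k[G]}J(EF)$. ∎

## 4. Whittaker homology of equivariant modules

Put $Y=e+\mathfrak u^\perp\subseteq\mathfrak g=\mathfrak g^*$. With $S=\operatorname{gr}A=k[\mathfrak g^*]$, we have
$$k[Y]=S/(x-\psi(x):x\in\mathfrak u).$$
Since $\mathfrak u$ contains every $\mathfrak g(i)$ with $i\le-2$,
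$$\mathfrak u^\perp\subseteq\bigoplus_{i\le1}\mathfrak g(i).\tag{4}$$
Let $\gamma:\mathbb G_m\to G$ be the cocharacter given by the $\mathfrak{sl}_2$-triple, so that $\gamma(t)$ acts on $\mathfrak g(i)$ by $t^i$. The next lemma is the usual geometry of Slodowy slices; compare [Gi, §1].

**Lemma 4.** *The action map $\alpha:G\times Y\to\mathfrak g$ is smooth, so its image $\Omega$ is open. A closed conical $G$-stable subset meets $\Omega$ if and only if it contains $e$.*

*Proof.* By equivariance, it suffices to check that $d\alpha$ is surjective at each point $(1,y)$. Its image there is $[\mathfrak g,y]+\mathfrak u^\perp$, whose orthogonal complement is $\{x\in\mathfrak u:[y,x]=0\}$.

Let $x\in\mathfrak u$ be nonzero, with top homogeneous component $x_j\in\mathfrak g(j)$. By (4), the component of $[y,x]$ in $\mathfrak g(j+2)$ is $[e,x_j]$. This is nonzero by $\mathfrak{sl}_2$-theory, since $j<0$. So the orthogonal complement is zero and $\alpha$ is smooth.

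Suppose a closed conical $G$-stable set meets $\Omega$. Then it contains some $y\in Y$, and hence all the points $t^2\operatorname{Ad}_{\gamma(t)^{-1}}y$. By (4), these tend to $e$ as $t\to0$. The converse holds because $e\in\Omega$. ∎

**Proposition 5.** *Let $X$ be an equivariant module. Then $\operatorname{Tor}^A_j(Q,X)=0$ for $j>0$. If $X$ is finitely generated, then*
$$Q\otimes_AX=0\iff\operatorname{Var}(X)\cap\Omega=\varnothing.$$

*Proof.* Tor commutes with directed unions, so we may assume that $X$ is finitely generated. Filter it as in §2.

*The commutative case.* Since $\operatorname{gr}X$ is equivariant, its pullbacks along the action and projection maps $G\times\mathfrak g\to\mathfrak g$ are isomorphic. Derived restriction to $G\times Y$ gives
$$L\alpha^*(\operatorname{gr}X)\simeq k[G]\otimes\big(k[Y]\otimes^L_S\operatorname{gr}X\big).$$
The map $\alpha$ is flat by Lemma 4, so
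$$\operatorname{Tor}^S_j(k[Y],\operatorname{gr}X)=0\qquad(j>0).\tag{5}$$

*The deformation.* Form the Rees algebra and the Rees module
$$A_\hbar=\bigoplus_{n\ge0}A_{\le n}\hbar^n,\qquad X_\hbar=\bigoplus_{n\ge0}X_n\hbar^n.$$
Give them the Kazhdan grading: if $v$ has $\gamma$-weight $i$, then $v\hbar^n$ has degree $i+2n$. Thus $\hbar$ has degree $2$, and $x\hbar$ has degree $i+2$ for $x\in\mathfrak g(i)$.

The character $\psi$ vanishes in all weights except $-2$. Therefore
$$Q_\hbar=A_\hbar\Big/\sum_{x\in\mathfrak u}(x\hbar-\psi(x))A_\hbar$$
is a graded right $A_\hbar$-module. Let $z_1,\dots,z_r$ be a homogeneous basis of a graded complement to $\mathfrak u$ in $\mathfrak g$. By PBW, $Q_\hbar$ is free over $k[\hbar]$ on the ordered monomials in $z_1\hbar,\dots,z_r\hbar$. Each $z_l$ has weight at least $-1$, so $Q_\hbar$ lies in nonnegative degrees.

The algebra $A_\hbar$ is Noetherian, and $X_\hbar$ is generated by $X_0$. Choose a resolution $P_\bullet\to X_\hbar$ by finitely generated graded free $A_\hbar$-modules, and put
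$$B_\bullet=Q_\hbar\otimes_{A_\hbar}P_\bullet.$$
Each $B_j$ is a finite sum of grading shifts of $Q_\hbar$. It is therefore free over $k[\hbar]$, with grading bounded below.

Both $\hbar$ and $\hbar-1$ act injectively on $X_\hbar\subseteq X[\hbar]$. So $P_\bullet$ specializes to a free resolution of $\operatorname{gr}X$ at $\hbar=0$, and to one of $X$ at $\hbar=1$. Consequently
$$H_j(B/\hbar B)=\operatorname{Tor}^S_j(k[Y],\operatorname{gr}X),\qquad H_j\big(B/(\hbar-1)B\big)=\operatorname{Tor}^A_j(Q,X).\tag{6}$$

*Comparing the two fibres.* Consider the long exact homology sequence of
$$0\to B\xrightarrow{\hbar}B\to B/\hbar B\to0.$$
By (5) and (6), $\hbar$ is surjective on $H_j(B)$ for $j>0$ and injective on $H_0(B)$. Each $H_j(B)$ has grading bounded below. By the graded Nakayama lemma, $H_j(B)=0$ for $j>0$ and $H_0(B)$ is free over $k[\hbar]$.

Thus $B$ is a free resolution of a free $k[\hbar]$-module. Now (6) shows that $\operatorname{Tor}^A_j(Q,X)=0$ for $j>0$, and that
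$$Q\otimes_AX=0\iff H_0(B)=0\iff k[Y]\otimes_S\operatorname{gr}X=0.$$
Since $\operatorname{gr}X$ is coherent, the last condition says that $\operatorname{Var}(X)$ misses $Y$. Since $\operatorname{Var}(X)$ is $G$-stable, this holds if and only if it misses $\Omega$. ∎

## 5. Proof of the Theorem

Let $F$ be a matrix coefficient. The Chevalley–Eilenberg complex has finite length, so the spectral sequence
$$H^pJ\big(H^q(EF)\big)\Longrightarrow H^{p+q}J(EF)$$
converges even when $F$ is unbounded. By (2) and Proposition 5, only the column $p=d$ can be nonzero. Hence
$$H^{i+d}J(EF)\cong Q\otimes_AH^i(EF).$$

By Proposition 5, the functor $Q\otimes_A-$ is exact on equivariant modules. So the right-hand side is the union of its subspaces $Q\otimes_AX$, where $X$ runs over the finitely generated equivariant submodules of $H^i(EF)$. Therefore
$$
\begin{aligned}
\operatorname{Whit}_e(\mathcal C)=0
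&\iff J(EF)\simeq0\text{ for every matrix coefficient }F&&\text{(Lemma 3)}\\
&\iff Q\otimes_AX=0\text{ for every }X\in\mathcal X&&\text{(just shown)}\\
&\iff\operatorname{Var}(X)\cap\Omega=\varnothing\text{ for every }X\in\mathcal X&&\text{(Proposition 5)}\\
&\iff\operatorname{SS}(\mathcal C)\cap\Omega=\varnothing&&\text{(Lemma 2, as }\Omega\text{ is open)}\\
&\iff e\notin\operatorname{SS}(\mathcal C)&&\text{(Lemma 4).}
\end{aligned}
$$
This proves the Theorem. ∎
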